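\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\title{\bf\normalsize Which Memory Kernels Occur in Filtration\\
and Seismic Acoustics of Elastic Porous Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sy}{\mathbb S}
\newcommand{\D}{\mathbb D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\Sec}[1]{\refstepcounter{section}\medskip
\begin{center}\textbf{\S\thesection. #1}\end{center}\nopagebreak}
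\newcommand{\Sub}[1]{\par\medskip\textbf{#1}}

\begin{document}
\maketitle

{\small\noindent\textbf{Abstract.}
Homogenization of a porous elastic solid filled with a viscous fluid leads to Darcy's law with memory, to Biot's system, or to viscoelasticity. We solve the converse problem for the memory terms: we find the closure of the set of kernels obtained as the pore geometry varies at a given porosity. The Darcy kernels are exactly the integrable completely monotone matrix functions whose initial value obeys the Hashin--Shtrikman bound. In Biot's system the skeleton restricts the kernel only through its initial value. For a fluid more compressible than the solid, the relaxation tensors that survive as the viscosity tends to zero are exactly the completely monotone functions lying between the Reuss tensor and a sequential laminate. The proofs are constructive. Each relaxation mode is inserted separately, by a structure of vanishing volume.\par}

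\begin{center}\textbf{Introduction}\end{center}

On the scale of its pores, a saturated rock obeys Lam\'e's equations in the solid and the Stokes equations in the fluid. For a periodic pore space the macroscopic equations were found formally by Burridge and Keller \cite{BK} and justified by Nguetseng \cite{N90} and by Gilbert and Mikeli\'c \cite{GM}. Meirmanov \cite{M} set out to derive all homogenized equations of this model, and classified them according to the sizes of the physical parameters. Two memory kernels appear in his list. The Darcy kernel $B(t)$, whose Laplace transform is the dynamic permeability, enters the filtration law and Biot's system. The relaxation tensor $R(t)$ enters the viscoelastic law. These two kernels carry all the attenuation and dispersion of the limiting models.

Such theorems compute the kernels of a given cell. They do not say which kernels exist, and without this the list of homogenized equations is incomplete. In applications the gap is filled by models with a few parameters. For $B$ these are the formula of Johnson, Koplik and Dashen \cite{JKD} and the universal scaling proposed by Sheng and Zhou \cite{SZ}. For $R$ they are the crack and squirt flow models of O'Connell and Budiansky \cite{OB} and of Mavko and Jizba \cite{MJ}; the latter ties the dispersion in shear to that in compression. Necessary conditions are known. In particular, $B$ is a positive superposition of exponentials (Avellaneda and Torquato \cite{AT}; see also Ou \cite{Ou}). To our knowledge no converse has been proved for either kernel.

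Complete answers are available for static coefficients. The effective conductivities of two-phase mixtures were determined by Murat and Tartar \cite{T} and by Lurie and Cherkaev \cite{LC}. Camar-Eddine and Seppecher \cite{CS} described all limits of static elastic energies when the moduli are unrestricted. For one isotropic solid with voids, Milton, Briane and Harutyunyan \cite{MBH} obtained part of the set of effective tensors, and Bogdan \cite[Theorem 8]{Bo} has recently determined all of it. The closest result about whole functions that we know is Milton's realization of the conductivity functions of planar two-phase composites by laminates \cite[\S18.5]{Mi}.

In this article we characterize both families of kernels, in three dimensions and with arbitrary anisotropy. Apart from complete monotonicity, the only restrictions are static bounds on the initial and final values (Theorems \ref{t1}--\ref{t3}). Thus porosity, tortuosity and static permeability put no further restriction on the shape of the dynamic permeability. Likewise, the bulk and shear relaxation spectra of a saturated rock are arbitrary and independent of each other.

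Several ingredients are borrowed. The expansion into modes is Foster's \cite{F}. The drag of small balls is Brinkman's effect \cite{A91}. Sequential laminates and their optimality are due to Francfort and Murat \cite{FM} and Avellaneda \cite{Av}. Softening a laminate at no cost in volume is the idea of \cite{MBH,Bo}. For an isotropic solid, the time-independent case of Theorem \ref{t3} follows from \cite{Bo} and Gassmann's formula, and we do not claim it as new. The main new construction is a thin wall that couples an arbitrary macroscopic strain to a single viscous damper (Lemma \ref{wall}).

All results concern closures, within the linear theory. We do not determine the joint range of the two static tensors in Biot's system, nor the set of relaxation tensors at one fixed viscosity.

\Sec{The model and its cell problems}

\textbf{1.1. Differential equations.}
Let $\Sy$ be the space of symmetric $3\times3$ matrices, $\D(u)$ the symmetric gradient, and $a\odot b=\frac12(a\otimes b+b\otimes a)$. For a symmetric operator $A$ on $\Sy$ or on $\RR^3$, we write $A[\xi]$ for its quadratic form. Inequalities between operators refer to these forms. The displacement $w$ satisfies $\rho w_{tt}=\dv\Sigma+\rho f$, where
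\[
\Sigma=C_0\D(w)\ \text{ in the solid},\qquad
\Sigma=(\kappa\dv w+\alpha_\nu\dv w_t)I+\alpha_\mu\D(w_t)\ \text{ in the fluid}.
\]
Here $C_0>0$ is a fixed, possibly anisotropic, elasticity tensor, and $S_0=C_0^{-1}$. The bulk modulus $\kappa>0$ is fixed, and $\alpha_\mu>0$, $\alpha_\nu\ge0$ are the viscosities. After the Laplace transform in time the fluid has the modulus
\[
C_f(s)[\xi]=(\kappa+s\alpha_\nu)(\tr\xi)^2+s\alpha_\mu|\xi|^2,\qquad s>0 .
\]

\Sub{1.2. Geometry.}
Let $Y=\RR^3/\ZZ^3$. A \emph{cell} is a smooth open set $Y_f\subset Y$ such that the periodic extensions of $Y_f$ and of $Y\setminus\overline{Y_f}$ are nonempty and connected. Its indicator is $\chi$ and its porosity is $m=|Y_f|$. The physical pore space is the periodic extension of $Y_f$ scaled by $\eps$.

For a bounded measurable field $A(y)\ge0$ of operators on $\Sy$, put
\[
H(A)[\xi]=\inf_{u\in H^1(Y;\RR^3)}\int_Y A(y)[\xi+\D(u)]\,dy .
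\]
For operators on $\RR^3$ we use the same symbol, with $\D(u)$ replaced by the gradient of a scalar. We call this the \emph{scalar case}.

\Sub{1.3. Homogenized coefficients.}
The \emph{static data} of a cell are
\[
m,\qquad \sigma=H(\chi I)>0,\qquad A^s=H((1-\chi)C_0).
\]
The matrix $m\sigma^{-1}$ is the tortuosity, and $A^s$ is the drained elasticity tensor.

If $\alpha_\mu\sim\mu_1\eps^2$, the limit is Biot's system, or Darcy's law with memory when the skeleton is rigid \cite{M,A92}. Let $V(O)$ denote the solenoidal fields in $H^1_0(O)$. We normalize the fluid inertia to one. The Darcy kernel is defined by $B(t)f=\int_{Y_f}v(t)\,dy$, where $v(t)\in V(Y_f)$ solves $v_t-\mu_1\Delta v+\nabla p=0$ and $v(0)$ is the $L^2$ projection of $f\in\RR^3$ on the closure of $V(Y_f)$. Expansion in Stokes eigenfunctions gives
\begin{equation}\label{spec}
B(t)=\sum_k e^{-\lambda_kt}a_k\otimes a_k,\qquad \lambda_k>0,\qquad B(0)=\sigma .
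\end{equation}
The permeability $K(s)=\int_0^\infty e^{-st}B(t)\,dt$, $s\ge0$, satisfies
\begin{equation}\label{Kvar}
K(s)^{-1}[q]=\min\Big\{\int_Y s|v|^2+\mu_1|\nabla v|^2:\ v\in V(Y_f),\ \int_Yv=q\Big\}.
\end{equation}
For a given fluid, changing $\mu_1$ amounts to changing the size of the pores, so we let $\mu_1$ vary together with the cell. The remaining coefficients of Biot's system are functions of $m$, $A^s$ and the material constants \cite{G,BrK}.

If the viscosities do not depend on $\eps$, the limit is a viscoelastic body \cite{GM,M} with the operational modulus
\begin{equation}\label{Cs}
C(s)=H\big((1-\chi)C_0+\chi C_f(s)\big),\qquad s>0 .
\end{equation}

\Sec{Formulation of the main results}

We call an operator function \emph{completely monotone} if it has the form $\int_{[0,\infty)}e^{-\lambda t}\,dN(\lambda)$, where $N$ is a finite measure with values in the nonnegative symmetric operators. Such a function is bounded.

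\begin{theorem}\label{t1}
\textbf{(I)} Let $Y_f$ be a cell with static data $(m,\sigma,A^s)$. Let $B$ be completely monotone and integrable, with $B(0)\le\sigma$. For every $\eta>0$ there are an integer $p$, a number $\mu_1>0$ and a cell $Y_f'\subset\{y:py\in Y_f\}$ whose coefficients satisfy
\[
|m'-m|+|{A^s}'-A^s|+\|B'-B\|_{L^1(0,\infty)}<\eta .
\]

\textbf{(II)} A triple $(m,A^s,B)$ is a limit of coefficients of Biot's system, the kernels converging in $L^1(0,\infty)$, if and only if $B$ is completely monotone and integrable and $B(0)\le\sigma$ for some $\sigma$ such that $(m,\sigma,A^s)$ is a limit of static data.
\end{theorem}

For the filtration law alone the answer is explicit.

\begin{theorem}\label{t2}
Let $0<m<1$. A matrix function $B$ is the limit, uniformly on $[0,\infty)$ and in $L^1(0,\infty)$, of Darcy kernels of cells with porosities tending to $m$ if and only if it is completely monotone and integrable and
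\begin{equation}\label{MT}
B(0)\le mI,\qquad \tr\,(I-B(0))^{-1}\le\frac{3-m}{1-m}.
\end{equation}
\end{theorem}

For $B=b(t)I$, condition \eqref{MT} reads $b(0)\le 2m/(3-m)$. The convergence includes that of $B(0)$ and of $K(0)$. So even when these two numbers and $m$ are prescribed, every compatible relaxation spectrum can be approximated. In particular, no universal scaling law for $K$ holds over all pore geometries.

To state the result for \eqref{Cs} we introduce, for $F\ge0$ and $n\ne0$,
\begin{equation}\label{LF}
L(F)[\xi]=\min_{\zeta\in\Sy}\big(C_0[\xi-\zeta]+F[\zeta]\big),\qquad
C_0^n[\xi]=\min_{b\in\RR^3}C_0[\xi+b\odot n].
\end{equation}
Thus $L(F)=C_0-C_0(C_0+F)^{-1}C_0$, and $L(F)^{-1}=S_0+F^{-1}$ if $F>0$. The map $L$ is concave. It is an order isomorphism of $\{F\ge0\}$ onto $\{0\le C<C_0\}$. Let $\cN$ be the convex hull of the compact set $\{C_0^n:|n|=1\}$. We assume that the fluid is more compressible than the solid:
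\[
\beta:=\kappa^{-1}-S_0[I]>0,\qquad\text{and we put}\quad J=\beta^{-1}I\otimes I .
\]
Then $L(J)=\kappa I\otimes I$, and $L(J/m)=\kappa_RI\otimes I$, where $\kappa_R^{-1}=(1-m)S_0[I]+m/\kappa$ defines the Reuss modulus.

\begin{theorem}\label{t3}
Let $0<m<1$, and fix any sequence of viscosities $(\alpha_\mu^j,\alpha_\nu^j)\to0$. The following are equivalent for a function $C(s)$, $s>0$.

\textbf{(I)} There are cells with porosities $m_j\to m$ whose moduli \eqref{Cs}, computed with the $j$-th viscosities, converge to $C(s)$ for every $s>0$.

\textbf{(II)} $C(s)=s\int_0^\infty e^{-st}R(t)\,dt$, where $R$ is completely monotone and, for some $\Lambda\in\cN$,
\begin{equation}\label{bounds}
L\Big(\frac Jm\Big)\le R(t)\le L\Big(\frac{J+(1-m)\Lambda}{m}\Big)\qquad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

The viscosities enter \eqref{Cs} only through their products with $s$. Hence the theorem also describes a fixed fluid on time scales much longer than $\alpha_\mu/|C_0|$, which is the situation in seismic waves. For a fixed cell, viscoelastic memory disappears in this limit. When the cell varies, every memory compatible with \eqref{bounds} survives.

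\begin{corollary}\label{cor}
Let the solid be isotropic, with bulk modulus $\kappa_s$ and shear modulus $G_s$. An isotropic relaxation tensor occurs in Theorem \ref{t3} if and only if its bulk and shear moduli $k(t)$, $g(t)$ are completely monotone, $\kappa_R\le k(t)\le k_+$ and $g(t)\le g_+$. Here $k_+$, $g_+$ are the Hashin--Shtrikman values
\[
\frac1{k_++\frac43G_s}=\frac{1-m}{\kappa_s+\frac43G_s}+\frac m{\kappa+\frac43G_s},\qquad
g_+=\frac{(1-m)G_s(9\kappa_s+8G_s)}{9\kappa_s+8G_s+6m(\kappa_s+2G_s)} .
\]
\end{corollary}

\Sec{Preliminaries}

\textbf{3.1. Periodic homogenization.}
The map $H$ is monotone, homogeneous and superadditive, and $H(A)\le\int_YA$. We use three further classical facts \cite{JKO,Al}.

(H1) Let $A_j\to A$ boundedly and almost everywhere. If the $A_j$ are uniformly positive definite, or if $A_j\ge(1-o(1))A$, then $H(A_j)\to H(A)$. (In the second case use a fixed test function and monotonicity.)

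(H2) Let $U_k$ be a finite partition of $Y$ into sets with null boundaries, and let the fields $A_k$ be uniformly positive definite. Then $H(\sum_k1_{U_k}(y)A_k(py))\to H(\sum_k1_{U_k}H(A_k))$ as the integer $p$ tends to infinity.

(H3) Layers of constant tensors $A_1$, $A_2$ in proportions $1-\theta$, $\theta$, with a rational normal $n$, have the effective form
\begin{equation}\label{lam}
\min_{b}\Big((1-\theta)A_1[\xi-b\odot n]+\theta^{-1}A_2[\theta\xi+(1-\theta)b\odot n]\Big).
\end{equation}
We call \eqref{lam} the \emph{laminate} of $A_1$ and $A_2$, for any $n\neq0$. It is continuous in all its arguments when $A_1>0$ and $0<\theta<1$. In the scalar case $b\odot n$ is replaced by $bn$, $b\in\RR$.

We record a consequence of \eqref{lam} in the scalar case. Let $K>0$, and let $K_\theta\ge0$ be bounded, with $K_\theta[n]/\theta\to z\in(0,\infty]$ as $\theta\to0$. Since $\theta K_\theta[\xi]\to0$, the Cauchy--Schwarz inequality shows that the laminate of $K$ and $K_\theta$ tends to $\min_b(K[\xi-bn]+zb^2)$. This is the form of
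\begin{equation}\label{series}
\big(K^{-1}+z^{-1}n\otimes n\big)^{-1}.
\end{equation}

The next lemma is the Hashin--Shtrikman bound in the form of \cite{Av}. It holds in the scalar case too, with $C_0=I$ and $C_0^n=I-n\otimes n$ for $|n|=1$.

\begin{lemma}\label{HS}
Let $\psi$ be the indicator of a set of measure $m\in(0,1)$. There is $\Lambda\in\cN$ such that $H((1-\psi)C_0+\psi L(F))\le L((F+(1-m)\Lambda)/m)$ for all $F\ge0$.
\end{lemma}

\begin{proof}
For constant $\zeta$ the energy is at most $\int_YC_0[\xi+\D(u)-\psi\zeta]+mF[\zeta]$. By Parseval's identity the minimum of the integral over $u$ is
\[
C_0[\xi-m\zeta]+\sum_{k\ne0}|\hat\psi(k)|^2C_0^k[\zeta].
\]
Since $\sum_{k\ne0}|\hat\psi(k)|^2=m(1-m)$, the sum equals $m(1-m)\Lambda[\zeta]$ with $\Lambda\in\cN$. Minimize over $\zeta$.
\end{proof}

\Sub{3.2. Foster's expansion.}
\begin{lemma}\label{foster}
Let $F(s)$ be a real rational symmetric matrix function. Suppose that $\operatorname{Im}F(s)\ge0$ for $\operatorname{Im}s>0$, and that $F$ is finite and positive definite on $(0,\infty]$. Then
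\[
F(s)^{-1}=F(\infty)^{-1}+\sum_k\frac{P_k}{s+\lambda_k},\qquad P_k\ge0,\quad\lambda_k\ge0 .
\]
If $F(0)>0$, all $\lambda_k$ are positive.
\end{lemma}

\begin{proof}
The rational function $F^{-1}$ has nonpositive imaginary part in the upper half-plane. Hence its poles are real and simple, with nonnegative residues. There is no pole where $F>0$.
\end{proof}

\Sub{3.3. Thin tubes.}
Let $O\subset Y$ be smooth and open, with connected periodic extension. Let $\Gamma$ be a finite union of disjoint smooth arcs that lie in $O$, except that they meet $\partial O$ orthogonally at their ends. Put $O_r=\{y\in O:\operatorname{dist}(y,\Gamma)>r\}$. For small $r$ its periodic extension is connected.

\begin{lemma}\label{tubes}
(a) If $A$ is bounded and uniformly positive definite on $O$, then $H(1_{O_r}A)\to H(1_OA)$ as $r\to0$. This also holds in the scalar case.

(b) The union of the spaces $V(O_r)$ is dense in $V(O)$.
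\end{lemma}

\begin{proof}
Near $\Gamma$ the set $O\setminus\Gamma$ is diffeomorphic to a box with an axis removed. So $O\setminus\Gamma$ is a finite union of Lipschitz domains. On a Lipschitz domain, a distribution with gradient in $H^{-1}$ belongs to $L^2$, and a field with $\D(u)\in L^2$ belongs to $H^1$.

(a) Subtract constants from the minimizers. By Korn's inequality a subsequence converges weakly in $H^1(O_{r'})$ for every small $r'$. The limit $u$ has $\D(u)\in L^2(O\setminus\Gamma)$, and its energy is at most the lower limit of the energies. Hence $u\in H^1(O\setminus\Gamma)$. Since $\Gamma$ has zero area, $u\in H^1(O)$, and $u$ extends to $Y$. The opposite inequality follows from monotonicity.

(b) Let $v\in V(O)$ be orthogonal, for the Dirichlet form, to all $V(O_r)$. By de Rham's theorem $-\Delta v+\nabla\pi=0$ in $O\setminus\Gamma$, and $\pi\in L^2(O)$ by the remark above. Curves have zero capacity in $\RR^3$, so $C_c^\infty(O\setminus\Gamma)$ is dense in $H_0^1(O)$. Testing with $v$ gives $v=0$.
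\end{proof}

By monotonicity the same conclusions hold for any sets between $O_r$ and $O$. We may therefore round off the junctions and keep all boundaries smooth.

\Sub{3.4. Dry skeletons.}
Let $n_0=(1,1,0)$, and let $P$ be the orthogonal projection of $\Sy$ onto $\{b\odot n_0:b\cdot n_0=0\}$. Then $PI=0$ and $P(e_1\otimes e_1)\ne0$. We use the Maxwell materials
\begin{equation}\label{maxw}
M_\gamma(s)=\Big(S_0+\frac\gamma sP\Big)^{-1}\le C_0,\qquad\gamma\ge0 .
\end{equation}
In \S6.4 they will be produced by thin films of fluid.

A \emph{skeleton} is a field $A(y,s)$ that vanishes on finitely many disjoint closed balls in $(0,1)^3$ and equals $M_{\gamma(y)}(s)$ elsewhere. The function $\gamma$ is constant on the cubes of some uniform grid. The \emph{data} of a skeleton are the volume $m$ of the balls and the function $C(s)=H(A(\cdot,s))$. These functions, like the moduli \eqref{Cs}, satisfy
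\begin{equation}\label{equi}
C(s)\le C(s')\le(s'/s)\,C(s)\qquad(s\le s').
\end{equation}
So their pointwise convergence on $(0,\infty)$ is locally uniform and metrizable, and diagonal sequences may be taken. Let $\cS$ be the closure of the set of data. It contains $(0,M_\gamma)$. By Vitali's covering theorem it contains the void $(1,0)$.

\begin{lemma}\label{mix}
Let $U_k$ be finitely many disjoint open sets whose union has full measure, and let $(m_k,C_k)\in\cS$. Then $\big(\sum_k|U_k|m_k,\,H(\sum_k1_{U_k}C_k)\big)\in\cS$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Suppose that the $U_k$ are unions of grid cubes and that $(m_k,C_k)$ are the data of skeletons $A_k$. For suitable large $p$ the field $A^p=\sum_k1_{U_k}(y)A_k(py,s)$ is a skeleton with the required void volume.

A field $u\in H^1$ can be redefined inside the balls of one period so that the $L^2$ norm of $\D(u)$ over the period is bounded by a constant times its norm outside the balls \cite[Ch.~I, \S4]{OSY}. This bound is scale invariant. Hence, for fixed $s$ and every $\eta>0$,
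\[
H(A)\le H(A+\eta)\le(1+c\eta)H(A)\qquad\text{for }A=A_k\text{ and }A=A^p,
\]
with $c$ independent of $p$. Apply (H2) to $A^p+\eta$ and let $\eta\to0$. This gives $H(A^p)\to H(\sum1_{U_k}C_k)$ for every $s$.

\emph{Step 2.} We claim that any $(m,C)\in\cS$ is a limit of data $(m^j,C^j)$ with $C^j\ge(1-1/j)C$ on $[1/j,j]$. Let $U$ be the frame formed by the cubes of a fine grid that touch $\partial(0,1)^3$, and let $\theta=|U|$. The extension argument of Step 1 shows that $D=H(1_UC_0)>0$. Take data $(m',C')$ near $(m,C)$, and place $C_0$ in $U$ and $C'$ elsewhere. Since $C'\le C_0$, the effective tensor lies between $(1-\theta)C'+\theta D$ and $C'+\theta C_0$. If $C'$ is close enough to $C$, it is strictly larger than $(1-\theta)C$ on $[1/j,j]$. Step 1, with $\theta\le1/j$, proves the claim.

\emph{Step 3.} Place the approximation $C_k^j$ of Step 2 in the dyadic cubes of side $2^{-j}$ contained in $U_k$, and place $C_0$ in the remaining cubes. Step 1 and the second case of (H1) complete the proof.
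\end{proof}

In particular $\cS$ is stable under lamination with rational normals. Laminate $C_0$ with $L(F)$, the latter in proportion $\theta$. By \eqref{LF} and \eqref{lam} the result is $L(F')$, where $\theta F'=F+(1-\theta)C_0^n$. If the void volumes are $m$ and $m'=\theta m$, this says $m'F'=mF+(m-m')C_0^n$. Starting from the void $L(0)$, iterating, and taking limits, we obtain
\begin{equation}\label{seq}
\Big(m,\ L\Big(\frac{1-m}m\Lambda\Big)\Big)\in\cS\qquad(0<m<1,\ \Lambda\in\cN).
\end{equation}
Lemma \ref{mix} and \eqref{seq} hold, with the same proofs, in the scalar case, where a skeleton equals $I$ outside its balls.

\Sec{Proof of Theorem \ref{t1}}

\textbf{4.1. Synthesis from a variable drag.}
Fix $\sigma>0$. Consider the functions $H(\sigma/(s+\lambda(\cdot)))$, where $\lambda(y)>0$ is constant on the cubes of a dyadic grid. Let $\cD$ be their closure under pointwise convergence on $[0,\infty)$. These functions decrease in $s$, and their products with $s$ increase, so this convergence is metrizable. By (H1)--(H3), a laminate of two positive definite members of $\cD$ belongs to $\cD$.

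\begin{lemma}\label{synth}
If $B$ is completely monotone and integrable and $B(0)\le\sigma$, then its Laplace transform $K$ belongs to $\cD$.
\end{lemma}

\begin{proof}
First we show that, for a positive definite $K\in\cD$ and $a,b\ge0$ with $a+b>0$,
\begin{equation}\label{add}
\Big(K(s)^{-1}+\frac{n\otimes n}{a/s+b}\Big)^{-1}\in\cD .
\end{equation}
Since $\cD$ is closed, we may take $b>0$. Choose $l\ne0$ with $n\cdot\sigma l=0$. Let $K_\theta\in\cD$ be the laminate, with normal $l$, of $\sigma/(s+\theta)$ in proportion $a\theta$ and $\sigma/(s+(b\theta)^{-1})$ in proportion $1-a\theta$. For each $s\ge0$ it stays bounded as $\theta\to0$. For $\xi=n$ the strain that minimizes \eqref{lam} is constant, so
\[
\frac{K_\theta(s)[n]}{\theta}=\sigma[n]\Big(\frac a{s+\theta}+\frac{(1-a\theta)b}{1+b\theta s}\Big)\longrightarrow\sigma[n]\Big(\frac as+b\Big).
\]
At $s=0$ the limit is infinite if $a>0$. After a rescaling of $a$ and $b$, formula \eqref{series} gives \eqref{add}.

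Now replace $B$ by $(1-\eta)B+\eta\sigma e^{-t}$, and approximate its measure by finitely many atoms in $(0,\infty)$ with the same total mass. It suffices to treat $K(s)=\sum_jB_j/(s+\lambda_j)$ with $B_j\ge0$, $\lambda_j>0$ and $0<B(0)\le\sigma$. Lemma \ref{foster}, applied to $sK(s)$, gives
\[
K(s)^{-1}=sB(0)^{-1}+K(0)^{-1}+\sum_kP_k\frac s{s+\gamma_k},\qquad P_k\ge0,\quad\gamma_k>0 .
\]
Choose $\lambda_0>0$ with $\lambda_0\sigma^{-1}\le K(0)^{-1}$. Then $K(s)^{-1}-(s+\lambda_0)\sigma^{-1}$ is a finite sum of terms $n\otimes n/(a/s+b)$. Start from $\sigma/(s+\lambda_0)\in\cD$ and apply \eqref{add} once for each term.
\end{proof}

\Sub{4.2. Production of the drag.}
The next lemma combines Brinkman's effect with Darcy's law for several adjacent microstructures; compare \cite{A91,Sh}.

\begin{lemma}\label{drag}
Let $O$ be a cell and $\lambda>0$ a dyadic step function. There are cells $O_j\subset O$ with $|O\setminus O_j|\to0$, and values of $\mu_1$, whose permeabilities converge for every $s\ge0$ to
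$K_*(s)=H\big(1_O(s+\lambda)^{-1}I\big)$.
\end{lemma}

\begin{proof}
By duality,
\begin{equation}\label{dual}
K_*(s)^{-1}[\bar q]=\inf\int_O(s+\lambda)|q|^2 .
\end{equation}
The infimum is over solenoidal $q\in L^2(Y)$ with mean $\bar q$ that vanish outside $O$. It does not change if we require $q\in C_c^\infty(O)$.

\emph{One ball.} Minimize $\int_Y|\nabla w|^2$ over periodic solenoidal fields with mean $q$ that vanish on the central ball of radius $r<1/4$. By cubic symmetry the minimum is $d(r)|q|^2$ with $d(r)>0$. Write the minimizer as $W_r(y)q$. The function $d$ is continuous, as one sees by transporting fields with the Piola transform. Cutting off the vector potential $\frac12q\times y$ near the ball gives $d(r)=O(r)$. By Poincar\'e's inequality,
\begin{equation}\label{Wr}
\int_Y|W_rq|^2\le(1+c\,d(r))|q|^2 .
\end{equation}

Let $\lambda=\lambda_k$ on the open set $U_k$. For large $\nu$ choose small radii $r_k$ with $\nu d(r_k)=\lambda_k$; they tend to zero as $\nu\to\infty$. Take a fine dyadic grid of side $\delta$. From every grid cube with closure in $O$ remove the central ball of radius $\delta r_k$, where $k$ is the index of the set $U_k$ in which the cube lies. Let $K_\delta$ be defined by \eqref{Kvar} for the remaining domain, with $\mu_1=\nu\delta^2$. We claim that, for each $s\ge0$,
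\begin{equation}\label{sand}
K_*^{-1}[\bar q]\le\liminf_{\delta\to0}K_\delta^{-1}[\bar q]\le\limsup_{\delta\to0}K_\delta^{-1}[\bar q]\le(1+c/\nu)K_*^{-1}[\bar q],
\end{equation}
where $c$ does not depend on $\nu$.

\emph{Upper bound.} Let $q\in C_c^\infty(O)$ be solenoidal, and let $\phi_k\in C_c^\infty(U_k)$ with $0\le\phi_k\le1$. Choose $\Psi_k^i\in H^2(Y)$ with $\curl\Psi_k^i=(W_{r_k}-I)e_i$, and put
\[
v=q+\delta\curl\sum_{i,k}\phi_k(x)q_i(x)\Psi_k^i(x/\delta).
\]
This field is solenoidal and has the same mean as $q$. In the norm $\|v\|_\delta=\|v\|_{L^2}+\delta\|\nabla v\|_{L^2}$,
\[
v=q+\sum_k\phi_k\,(W_{r_k}(x/\delta)-I)q+O(\delta).
\]
On the balls it equals $(1-\sum\phi_k)q+O(\delta)$.

The flux of $v$ through each sphere is zero. So we can extend $v$ from each ball to a solenoidal field supported in the doubled ball, by solving a divergence equation in the annulus \cite[Ch.~III]{Ga}. By scaling, the sum $w$ of these extensions satisfies
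\[
\|w\|_\delta\le c_\nu\big\|(1-\textstyle\sum\phi_k)q\big\|_{L^2}+O(\delta).
\]
It has zero mean. Thus $v-w$ is admissible in \eqref{Kvar}. Let $\delta\to0$ and then $\phi_k\to1_{U_k}$. By \eqref{Wr} the limiting energy is at most $(1+c/\nu)\int(s+\lambda)|q|^2$.

\emph{Lower bound.} The minimizers $v_\delta$ have bounded energy. Each grid cube either contains a ball or meets the complement of the smooth set $O$. Hence $\|v_\delta\|_{L^2}\le c_\nu\delta\|\nabla v_\delta\|_{L^2}$, and $\|v_\delta\|_\delta$ is bounded also when $s=0$.

By Nguetseng's theorem \cite{N89}, along a subsequence $v_\delta$ and $\delta\nabla v_\delta$ converge two-scale to $v(x,y)$ and $\nabla_yv$. The limit is solenoidal in $y$. It vanishes for $x\notin O$, and on the ball of radius $r_k$ for $x\in O\cap U_k$. The field $q=\int_Yv\,dy$ is admissible in \eqref{dual}. By lower semicontinuity and the definition of $d$, the lower limit of the energies is at least $\int(s+\lambda)|q|^2$. This proves \eqref{sand}.

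The volume of the balls tends to zero with $1/\nu$, uniformly in $\delta$. Finally, join each ball to the solid by a thin rod. This produces a cell. By Lemma \ref{tubes}(b) its permeability tends to $K_\delta(s)$ as the rods become thinner. A diagonal sequence completes the proof.
\end{proof}

\Sub{4.3. Completion of the proof.}
(I) Let $K$ be the Laplace transform of $B$. By Lemma \ref{synth} it is approximated by functions $H(\sigma/(s+\lambda))$. For fixed $\lambda$, homogenization in a connected perforated domain \cite{ACDP,JKO} gives
\[
H\big(\chi(py)(s+\lambda(y))^{-1}I\big)\to H\big(\sigma/(s+\lambda)\big)\qquad(p\to\infty).
\]
Apply Lemma \ref{drag} to $O=\{y:py\in Y_f\}$. We obtain cells whose permeabilities $K_j(s)$ converge to $K(s)$ for all $s\ge0$, and in which the added solid has volume $v_j\to0$.

The functions $B_j(t)[f]$ are nonnegative and decreasing. By the continuity theorem for Laplace transforms they converge to $B(t)[f]$ for $t>0$. Their integrals $K_j(0)[f]$ converge as well. By Scheff\'e's lemma, $B_j\to B$ in $L^1$.

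Since solid has only been added, $A_j^s\ge A^s$. For smooth periodic $u$, the test field $u(py)/p$ gives
\[
A^s_j[\xi]\le\int_Y(1-\chi)C_0[\xi+\D(u)]+c_{u,\xi}\,v_j
\]
with a constant independent of $p$. Hence $A_j^s\to A^s$.

(II) By \eqref{spec} and Bernstein's theorem, an $L^1$ limit of Darcy kernels is completely monotone. It satisfies $B(0)\le\sigma$ for any limit point $\sigma$ of the matrices $\sigma_j$. Conversely, let cells have static data $(m_j,\sigma_j,A_j^s)\to(m,\sigma,A^s)$, and let $B(0)\le\sigma$. Using the pseudoinverse of $\sigma^{1/2}$, write $B=\sigma^{1/2}X\sigma^{1/2}$, where $X$ is completely monotone and integrable and $X(0)\le I$. Apply part (I) to the $j$-th cell and the kernel $\sigma_j^{1/2}X\sigma_j^{1/2}$.\qed

\Sec{Proof of Theorem \ref{t2}}

\textbf{5.1. The initial value.}
We recall the static result of \cite{T,LC} in the form we need. Use the scalar case of \S3, the solid being the void, of volume $1-m$. Here $\cN=\{I-T:T\ge0,\ \tr T=1\}$. Lemma \ref{HS} with $F=0$ shows that every cell satisfies, for some such $T$,
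\begin{equation}\label{sT}
\sigma\le\sigma_T:=I-(1-m)(I-mT)^{-1}.
\end{equation}
Inequality \eqref{sT} is equivalent to $mT\le I-(1-m)(I-\sigma)^{-1}$. Such a $T$ exists exactly when the right-hand side is nonnegative with trace at least $m$. This is \eqref{MT} for $\sigma$. Together with \eqref{spec}, it proves necessity.

Conversely, $(1-m,\sigma_T)\in\cS$ by \eqref{seq}. Laminating the void with $I$, in proportion $a\theta$ and with a rational unit normal $l\perp n$, gives $K_\theta=a\theta(I-l\otimes l)$. By \eqref{series}, we may therefore add any positive multiple of $n\otimes n$, $n$ rational, to the inverse of a positive definite member of $\cS$ without changing the void volume. Iterating and taking limits, we find $(1-m,\sigma)\in\cS$ whenever $0\le\sigma\le\sigma_T$.

Join the balls of the approximating skeletons to each other, and one of them to its three neighbouring translates, by thin rods. By Lemma \ref{tubes}(a), every $\sigma\ge0$ satisfying \eqref{MT} is a limit of matrices $\sigma_j$ of cells with $m_j\to m$.

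\Sub{5.2. The kernel.}
Let $B$ satisfy the conditions of the theorem, and choose such cells with $\sigma_j\to B(0)$. The proof of Theorem \ref{t1}(II) gives kernels $B_j\to B$ in $L^1$, with porosities tending to $m$. They are obtained by adding solid, so $B_j(0)\le\sigma_j$.

The decreasing functions $B_j(t)[f]$ converge to $B(t)[f]$ for $t>0$. The bound on $B_j(0)$ and the continuity of $B$ give convergence at $t=0$. Since $B$ is continuous and tends to zero at infinity, monotonicity makes the convergence uniform on $[0,\infty)$.\qed

\Sec{Proof of Theorem \ref{t3}}

\textbf{6.1. Necessity.}
For a fixed cell and fixed viscosities, the cell problem for \eqref{Cs} is coercive for all complex $s\notin(-\infty,0]$, and its solution is analytic in $s$. Let $\xi$ be real and $u$ the solution. Testing with $\bar u$ shows that $\operatorname{Im}C(s)[\xi]$ equals $\operatorname{Im}s$ times the viscous dissipation of $\xi+\D(u)$. Hence $C(s)[\xi]$ is a complete Bernstein function. This class is closed under pointwise limits, and its bounded members have the form $a+\int_{(0,\infty)}s(s+\lambda)^{-1}dN(\lambda)$ with $a\ge0$ and finite $N\ge0$ \cite[Chs.~6, 7]{SSV}.

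We have $C_0[\xi]\ge(\tr\xi)^2/S_0[I]$ and $C_f(s)[\xi]\ge\kappa(\tr\xi)^2$. The Cauchy--Schwarz inequality gives $C_j(s)\ge L(J/m_j)$.

For fixed $s$ and large $j$, the fluid modulus is $L(F_j(s))$ with $F_j(s)\to J$. Lemma \ref{HS} gives $C_j(s)\le L((F_j(s)+(1-m_j)\Lambda_j)/m_j)$, where $\Lambda_j$ does not depend on $s$. Pass to a subsequence with $\Lambda_j\to\Lambda$. The limit $C(s)$ then lies between the two tensors in \eqref{bounds}.

By polarization, $C(s)=s\int_0^\infty e^{-st}R(t)\,dt$ with $R$ completely monotone. Since $R(0)=C(\infty)$ and $R(\infty)=C(0+)$, we obtain \eqref{bounds}.

\Sub{6.2. Materials for the walls.}
The void volumes of the following members of $\cS$ play no role, and we omit them. Laminating $C\in\cS$ with a vanishing proportion of void replaces $C[\xi]$ by $\min_bC[\xi+b\odot l]$. This gives the \emph{sheets} $C_0^{e_i}$. Their forms vanish on the matrices $b\odot e_i$ and control the entries $\xi_{jk}$ with $j,k\ne i$.

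Doing this twice, with two independent normals orthogonal to $n$, gives the \emph{fibres}
\[
\Phi_n[\xi]=\frac{(n\cdot\xi n)^2}{S_0[n\otimes n]} .
\]
They belong to $\cS$ for rational $n$, and by closure for all $n\ne0$.

Starting from $M_\gamma$ instead of $C_0$, we obtain the forms $(c_0+c_1\gamma/s)^{-1}\xi_{11}^2$, where $c_0=S_0[e_1\otimes e_1]$ and $c_1=P[e_1\otimes e_1]>0$. Lamination with normal $e_2$ averages the coefficients of such forms. Take $c_1\gamma=1/(2\varkappa)$ in proportion $1/2$, take $\gamma=0$ in proportion $c_0\lambda\varkappa$, and fill the rest with void. For $\lambda>0$ and small $\varkappa>0$ this gives the \emph{damper}
\begin{equation}\label{damper}
\varkappa\Big(\lambda+\frac s{1+2c_0\varkappa s}\Big)\xi_{11}^2 .
\end{equation}

\Sub{6.3. Insertion of one relaxation mode.}
\begin{lemma}\label{wall}
Let $(m,C)\in\cS$ with $C(s)>0$ for all $s$. Let $E\in\Sy$ and $\lambda>0$. Then $(m,C')\in\cS$, where
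\[
C'(s)^{-1}=C(s)^{-1}+\frac{E\otimes E}{s+\lambda}.
\]
\end{lemma}

Equivalently,
\begin{equation}\label{Cprime}
C'(s)[\xi]=\min_{\tau\in\RR}\big(C(s)[\xi-\tau E]+(s+\lambda)\tau^2\big).
\end{equation}
We cut the material into cubes separated by thin walls. The walls are crossed by struts, each with a knee of angle $O(\delta)$. All the knees are tied to one slider. When the slider moves by $\tau/\delta$, the three walls open by the vectors $\tau Ee_i$. A damper of strength $\delta^2$ resists this motion.

\begin{proof}
\emph{Step 1: the geometry.} Indices are taken modulo 3. Let $h=1/(10p+3)$ with $p$ a large integer, and put $a=1-3h$. The \emph{block} $\Omega_b=(0,a)^3$ is filled with $C(s)$. The $i$-th \emph{wall} is the set where $a<y_i<1$ and the other two coordinates lie in $(0,a)$. It consists of three layers of thickness $h$, numbered in the direction of $e_i$. For a square $Q\subset(0,a)^2$, let $Q^1,Q^2,Q^3$ be the parts of these layers above $Q$.

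Divide $(0,a)^2$ into tiles of side $10h$. The \emph{core} of a tile is the concentric square of side $h$. Let $Q_*=(a-10h,a)^2$ be the corner tile. In every other tile, the concentric square of side $8h$ is called a \emph{pad}. Give each pad a colour $k\in\{1,2,3\}$, namely the sum of the two indices of its tile modulo 3. The \emph{slider} is
\[
\Omega_c=\{y\in(a-10h,a+2h)^3:\ \max_iy_i>a+h\}.
\]
It is a connected Lipschitz domain, it meets each wall in $Q_*^2$, and it is filled with $C_0$.

For small $\delta>0$ define
\begin{gather*}
z=(1,1,1),\qquad g_i=e_i-e_{i+1},\qquad n_{ii}=e_i,\qquad n_{ik}=e_i+e_k\quad(k\ne i),\\
\omega_{ik}=\frac{n_{ik}\cdot Ee_i}{1-\delta E_{i,i+1}},\qquad n_{ik}'=n_{ik}+\delta\omega_{ik}e_{i+1}.
\end{gather*}
The $g_i$ span $z^\perp$. For each $i$, the vectors $n_{i1},n_{i2},n_{i3}$ form a basis. Fill the $i$-th wall as follows.
\begin{itemize}
\item Above a pad $Q$ of colour $k$, put $\Phi_{n_{ik}}$ in $Q^1$, $C_0$ in $Q^2$, and $\Phi_{n'_{ik}}$ in $Q^3$.
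\item In the rest of the second layer, outside the slider, put the sheets $C_0^{e_i}$.
\item In $Q_*^1$ put $\Phi_{g_i}$.
\item In the first wall only, put in $Q_*^3$ the damper \eqref{damper} with $\varkappa=\delta^2/(100h)$.
\end{itemize}
Everything else is void. By Lemma \ref{mix} the effective tensor $C_{h,\delta}(s)$ belongs to $\cS$, with void volume $m+O(h)$. It suffices to show, for fixed $s$, that
\begin{equation}\label{goal}
\lim_{h\to0}\limsup_{\delta\to0}|C_{h,\delta}(s)-C'(s)|=0 .
\end{equation}

Write the damper as $\varkappa f_\delta\xi_{11}^2$, so that $f_\delta=s+\lambda+O(\delta^2/h)$. If the mean of $u_1$ changes by $\Delta$ between its two ends, its energy is at least $\delta^2f_\delta\Delta^2$. Equality holds when $\partial_1u_1$ is constant. Below, $c$ is independent of $h$ and $\delta$, while $c_h$ is independent of $\delta$.

\emph{Step 2: the upper bound.} We define a field $U$ such that $U-Ey$ is periodic. Put $U=0$ on $\Omega_b$, so that $U=Ee_i$ on $\Omega_b+e_i$. Put $U=z/\delta$ on $\Omega_c$. On the second layer of the $i$-th wall put
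\[
U=\delta^{-1}(z-e_i+\vartheta e_i).
\]
Here $\vartheta$ is a Lipschitz function of the two tangential coordinates. It equals $1$ on $Q_*$, $0$ on the pads of colour $i$, and $-1$ on the other pads. In the nonvoid boxes of the first and third layers, interpolate linearly in $y_i$. These definitions agree wherever the closed boxes touch. Hence $U-Ey$ extends to a periodic Lipschitz field.

In the second layer $\D(U)=\delta^{-1}\nabla\vartheta\odot e_i$. This vanishes in the solid parts and has zero energy in the sheets. The constant value $V$ of $U$ in the box $Q^2$ over a pad of colour $k$ satisfies
\[
n_{ik}\cdot V=0,\qquad
n'_{ik}\cdot(Ee_i-V)=n_{ik}\cdot Ee_i-\omega_{ik}(1-\delta E_{i,i+1})=0 .
\]
Also $g_i\cdot z=0$. So $\D(U)$ lies in the kernel of the local tensor everywhere except in the damper.

Test with $u=(\xi-\tau E)y+\tau U$. In the damper $\Delta=-\tau/\delta+O(|\xi|+|\tau|)$. All the materials are bounded by $C_0$, and $|Y\setminus\Omega_b|\le9h$. Therefore
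\[
\limsup_{\delta\to0}C_{h,\delta}(s)[\xi]\le C(s)[\xi-\tau E]+(s+\lambda)\tau^2+ch|\xi-\tau E|^2 .
\]

\emph{Step 3: motion of the slider.} For the lower bound let $|\xi|\le1$. Let $u$ be smooth, with $u-\xi y$ periodic and energy $\cE\le c$. Subtract an infinitesimal rigid motion so that $u$ has zero mean and zero mean rotation on $\Omega_b$. Then
\[
u(y+e_i)=u(y)+Ge_i,\qquad \tfrac12(G+G^T)=\xi,\qquad\|u\|_{H^1(\Omega_b)}\le c,
\]
the last bound by Korn's inequality. The mean $\bar\xi$ of $\nabla u$ over $\Omega_b$ is symmetric and bounded. We have no bound on $G$ yet.

By Korn's inequality, $u$ is within $c_h$ of a rigid motion $r$ in $H^1(\Omega_c)$. Take $x$ on the face $y_i=a$, in the core of $Q_*$. Then
\[
g_i\cdot\big(u(x+hg_i)-u(x)\big)=\int_0^hg_i\cdot\D(u)(x+tg_i)\,g_i\,dt ,
\]
and the fibres bound the right-hand side in $L^2(dx)$. By the trace theorem, $g_i\cdot r$ is bounded by $c_h$ in $L^2$ of a square in the plane $y_i=a+h$. The affine function $g_i\cdot r$ is constant along $g_i$, which is transversal to this plane. Hence all its coefficients are bounded by $c_h$.

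The $g_i$ span $z^\perp$. A skew matrix is controlled by its product with the projection on $z^\perp$. Thus $\nabla r$ and the projection of $r(0)$ on $z^\perp$ are bounded by $c_h$. So there is a number $\tau$ with
\begin{equation}\label{slider}
\|u-\tau z/\delta\|_{H^1(\Omega_c)}\le c_h .
\end{equation}

In the second layer of the $i$-th wall the energy controls the tangential strain. Apply the planar Korn inequality on each section $y_i=\text{const}$, and use \eqref{slider} on $Q_*^2$. This bounds $u_{i+1}-\tau/\delta$ by $c_h$ in $L^2$ of the layer. On each solid box $Q^2$, the field $u$ is within $c_h$ of an affine field in $H^1$. Since all norms are equivalent on affine functions,
\begin{equation}\label{knee}
\|u_{i+1}-\tau/\delta\|_{H^1(Q^2)}\le c_h\qquad\text{for every pad }Q\text{ of the }i\text{-th wall}.
\end{equation}

\emph{Step 4: opening of the walls.} Fix $i$ and $k$, and drop these indices from $n$, $n'$, $\omega$. Let $x$ lie on the face $y_i=a$, in the core of a pad $Q$ of colour $k$. Put $x'=x+2hn$ and $x''=x'+hn'$. For small $\delta$ the segment $[x,x']$ crosses $Q^1$ and $Q^2$, and $[x',x'']$ crosses $Q^3$. Moreover $x''=\tilde x+e_i$, with $\tilde x$ on the face $y_i=0$ of the block.

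Let $\langle\cdot\rangle$ denote the mean over all such $x$. They fill an area bounded below independently of $h$. The quantities $n\cdot(u(x')-u(x))$ and $n'\cdot(u(x'')-u(x'))$ are integrals of the longitudinal strain along the two segments. The segments sweep out a volume $O(h)$, so by the Cauchy--Schwarz inequality both means are $O(\sqrt h)$. Adding them gives
\[
n\cdot\langle u(x'')-u(x)\rangle+\delta\omega\,\langle u_{i+1}(x'')-u_{i+1}(x')\rangle=O(\sqrt h).
\]
Now use $u(x'')=u(\tilde x)+Ge_i$, \eqref{knee} and the trace theorem. We obtain
\[
\big|n\cdot Ge_i+n\cdot\langle u(\tilde x)-u(x)\rangle-\omega\tau\big|\le c\sqrt h+c_h\delta(1+|G|).
\]

As $h\to0$, the normalized indicators of the sets of points $x$ and $\tilde x$ stay bounded and converge weakly to a constant on the face. The trace map from $H^1$ of a cube to $L^2$ of a face is compact. So $\langle u(x)\rangle$ and $\langle u(\tilde x)\rangle$ differ from the means of $u$ over the whole faces by $o(1)$, uniformly in $u$ and $\delta$. The difference of these two face means is $a\bar\xi e_i$. Finally, $\omega=n\cdot Ee_i+O(\delta)$, and the $n_{ik}$ form a basis. We conclude that
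\begin{equation}\label{open}
|G-\bar\xi-\tau E|\le\eta(h)+c_h\delta(1+|G|+|\tau|),\qquad \eta(h)\to0\ \text{ as }h\to0 .
\end{equation}

\emph{Step 5: the lower bound.} By \eqref{slider}, the elongation of the damper satisfies
\[
|\delta\Delta+\tau|\le c_h\delta(1+|G|).
\]
Jensen's inequality in the block gives
\[
\cE\ge a^3C(s)[\bar\xi]+f_\delta(\delta\Delta)^2 .
\]
In particular $|\delta\Delta|\le c$. Together with \eqref{open}, this yields $|\tau|+|G|\le c$ once $\delta$ is small in terms of $h$. The symmetric part of \eqref{open} then reads $|\xi-\tau E-\bar\xi|\le\eta(h)+c_h\delta$. Hence
\[
\cE\ge C(s)[\xi-\tau E]+(s+\lambda)\tau^2-c\,(h+\eta(h))-c_h\delta .
\]
In view of \eqref{Cprime}, this and Step 2 prove \eqref{goal}.
\end{proof}

Replacing $E$ by $\sqrt\lambda E$ and letting $\lambda\to\infty$, we see that a constant term $E\otimes E$ may also be added to the compliance.

\Sub{6.4. Saturation.}
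Call $(m,C)$ \emph{realizable} if it satisfies statement (I) of the theorem. By \eqref{equi}, the realizable pairs form a closed set.

\begin{lemma}\label{sat}
If $0<m<1$ and $(m,L(F(s)))\in\cS$, then $(m,L(F(s)+J/m))$ is realizable.
\end{lemma}

\begin{proof}
Take a skeleton with nearby data, and join its balls by thin channels so as to form a cell $Y_f$. By Lemma \ref{tubes}(a) this changes the data arbitrarily little. By closedness we may therefore assume that $m=|Y_f|$ and $L(F)=H(1_{Y_s}A)$, where $Y_s=Y\setminus\overline{Y_f}$ and $A=M_{\gamma(y)}(s)$. Consider the field
\[
A_*=1_{Y_s}A+1_{Y_f}\,\kappa I\otimes I .
\]
We first show that $H(A_*)=L(F+J/m)$. This is Gassmann's argument \cite{G,BrK}.

Put $X=\xi+\D(u)$. Since $Y_f$ is connected, $u$ can be changed inside $Y_f$ so that $\tr X$ is constant there \cite[Ch.~III]{Ga}. The least energy of the fluid is thus
\[
\frac\kappa m\Big(\tr\xi-\int_{Y_s}\tr X\Big)^2=\max_{\pi\in\RR}\Big(2\pi\tr\xi-2\pi\int_{Y_s}\tr X-\frac m\kappa\pi^2\Big).
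\]
The total energy is convex in $u$ and concave in $\pi$. The minimizer $u$ and the corresponding $\pi$ form a saddle point, so the two operations can be exchanged. Because $PI=0$, the constant strain $\xi_0=S_0I$ satisfies $A\xi_0=I$ throughout $Y_s$. Completing the square and using \eqref{LF}, we find
\begin{align*}
H(A_*)[\xi]&=\max_\pi\big(L(F)[\xi-\pi\xi_0]+2\pi\tr\xi-\pi^2/\kappa_R\big)\\
&=\max_\pi\min_\zeta\big(C_0[\xi-\zeta]+F[\zeta]+2\pi\tr\zeta-m\beta\pi^2\big)=L(F+J/m)[\xi].
\end{align*}

It remains to build $A_*$ from the two actual phases. For $\gamma>0$, laminate the solid with the viscous fluid, with normal $n_0$ and fluid fraction $\theta=\gamma\alpha_\mu^j$. In \eqref{lam},
\[
\theta^{-1}C_f(s)[X]=\theta^{-1}(\kappa+s\alpha_\nu^j)(\tr X)^2+(s/\gamma)|X|^2 .
\]
As $j\to\infty$, the first term enforces $b\cdot n_0=0$. The laminate therefore tends to
\[
\min_{\zeta=P\zeta}\big(C_0[\xi-\zeta]+(s/\gamma)|\zeta|^2\big)=M_\gamma(s)[\xi],
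\]
and its porosity tends to zero.

In $A_*$ replace each $M_\gamma$ by this laminate, and replace $\kappa I\otimes I$ by $C_f(s)\ge\kappa I\otimes I$. Since $M_\gamma(s)>0$, the second case of (H1) shows that the effective tensors tend to $H(A_*)$.

For fixed $j$ and $s$, both phases are positive definite. By (H2) the new field is approximated by true mixtures of solid and fluid, the same mixtures serving for all $s$. Their porosities are $m+o(1)$. Any measurable pore set is a limit in measure of cells: approximate it by finitely many disjoint balls and join these by thin channels. The first case of (H1) and a diagonal argument complete the proof.
\end{proof}

\Sub{6.5. Completion of the proof.}
Let $R$ satisfy (II). Denote the two bounds in \eqref{bounds} by $C_-$ and $C_+(\Lambda)$. Let $\Lambda_0\in\cN$ be the mean of $C_0^n$ over the unit sphere. It is positive definite, since a nonzero matrix cannot have the form $b\odot n$ for every $n$. Replace
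\[
R\ \text{ by }\ (1-\eta)R+\tfrac\eta2\big(C_-+C_+(\Lambda_0)\big),\qquad
\Lambda\ \text{ by }\ (1-\eta)\Lambda+\eta\Lambda_0 .
\]
By concavity of $L$, both inequalities in \eqref{bounds} become strict, also at $t=\infty$. Next approximate the measure of $R$ by finitely many atoms, keeping its total mass and its atom at zero. By closedness, it suffices to treat a rational $C(s)$ such that $\operatorname{Im}C(s)\ge0$ for $\operatorname{Im}s>0$ and $C_-<C(s)<C_+(\Lambda)$ on $[0,\infty]$.

Define
\[
F(s)=C_0(C_0-C(s))^{-1}C_0-C_0-J/m ,
\]
so that $C=L(F+J/m)$. This function is rational and has $\operatorname{Im}F(s)\ge0$ for $\operatorname{Im}s>0$. On $[0,\infty]$ it satisfies $0<F(s)<\frac{1-m}m\Lambda$. By Lemma \ref{foster} and the spectral theorem,
\[
L(F(s))^{-1}=S_0+F(s)^{-1}=L\Big(\frac{1-m}m\Lambda\Big)^{-1}+\sum_iE_i'\otimes E_i'+\sum_k\frac{E_k\otimes E_k}{s+\lambda_k},
\]
with finite sums and $\lambda_k>0$. Start from \eqref{seq}. Add the terms one at a time, using Lemma \ref{wall} and the remark following it. This gives $(m,L(F))\in\cS$. By Lemma \ref{sat}, $(m,C)$ is realizable.\qed

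\Sub{6.6. Proof of Corollary \ref{cor}.}
If $C_0$ and $R$ are isotropic, average \eqref{bounds} over all rotations. By concavity of $L$ we may take $\Lambda=\Lambda_0$. The form $C_0^n$ is the plane stress energy, and averaging it over $n$ shows that $\Lambda_0$ has the bulk and shear moduli
\[
\frac{4\kappa_sG_s}{3\kappa_s+4G_s},\qquad\frac{G_s(9\kappa_s+8G_s)}{5(3\kappa_s+4G_s)} .
\]
The tensor $J$ has the moduli $1/\beta$ and $0$. Substitution in $L(F)^{-1}=S_0+F^{-1}$ gives $k_+$ and $g_+$.\qed

{\small
\begin{thebibliography}{99}
\bibitem{ACDP} E. Acerbi, V. Chiad\`o Piat, G. Dal Maso, D. Percivale, An extension theorem from connected sets, and homogenization in general periodic domains, \emph{Nonlinear Anal.} 18 (1992), 481--496.
\bibitem{A91} G. Allaire, Homogenization of the Navier--Stokes equations in open sets perforated with tiny holes I, \emph{Arch. Rational Mech. Anal.} 113 (1991), 209--259.
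\bibitem{A92} G. Allaire, Homogenization of the unsteady Stokes equations in porous media, \emph{Pitman Res. Notes Math.} 267 (1992), 109--123.
\bibitem{Al} G. Allaire, \emph{Shape Optimization by the Homogenization Method}, Springer, 2002.
\bibitem{Av} M. Avellaneda, Optimal bounds and microgeometries for elastic two-phase composites, \emph{SIAM J. Appl. Math.} 47 (1987), 1216--1228.
\bibitem{AT} M. Avellaneda, S. Torquato, Rigorous link between fluid permeability, electrical conductivity, and relaxation times for transport in porous media, \emph{Phys. Fluids A} 3 (1991), 2529--2540.
\bibitem{Bo} P. Bogdan, On fourteen problems in the theory of composites, arXiv:2611.29402 (2026).
\bibitem{BrK} R. Brown, J. Korringa, On the dependence of the elastic properties of a porous rock on the compressibility of the pore fluid, \emph{Geophysics} 40 (1975), 608--616.
\bibitem{BK} R. Burridge, J. B. Keller, Poroelasticity equations derived from microstructure, \emph{J. Acoust. Soc. Am.} 70 (1981), 1140--1146.
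\bibitem{CS} M. Camar-Eddine, P. Seppecher, Determination of the closure of the set of elasticity functionals, \emph{Arch. Ration. Mech. Anal.} 170 (2003), 211--245.
\bibitem{F} R. M. Foster, A reactance theorem, \emph{Bell System Tech. J.} 3 (1924), 259--267.
\bibitem{FM} G. Francfort, F. Murat, Homogenization and optimal bounds in linear elasticity, \emph{Arch. Rational Mech. Anal.} 94 (1986), 307--334.
\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, 2011.
\bibitem{G} F. Gassmann, \"Uber die Elastizit\"at por\"oser Medien, \emph{Vierteljahrsschr. Naturforsch. Ges. Z\"urich} 96 (1951), 1--23.
\bibitem{GM} R. P. Gilbert, A. Mikeli\'c, Homogenizing the acoustic properties of the seabed: Part I, \emph{Nonlinear Anal.} 40 (2000), 185--212.
\bibitem{JKO} V. V. Jikov, S. M. Kozlov, O. A. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.
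\bibitem{JKD} D. L. Johnson, J. Koplik, R. Dashen, Theory of dynamic permeability and tortuosity in fluid-saturated porous media, \emph{J. Fluid Mech.} 176 (1987), 379--402.
\bibitem{LC} K. A. Lurie, A. V. Cherkaev, Exact estimates of the conductivity of a binary mixture of isotropic materials, \emph{Proc. Roy. Soc. Edinburgh A} 104 (1986), 21--38.
\bibitem{MJ} G. Mavko, D. Jizba, Estimating grain-scale fluid effects on velocity dispersion in rocks, \emph{Geophysics} 56 (1991), 1940--1949.
\bibitem{M} A. Meirmanov, Nguetseng's two-scale convergence method for filtration and seismic acoustic problems in elastic porous media, arXiv:math/0611330 (2006).
\bibitem{Mi} G. W. Milton, \emph{The Theory of Composites}, Cambridge University Press, 2002.
\bibitem{MBH} G. W. Milton, M. Briane, D. Harutyunyan, On the possible effective elasticity tensors of 2-dimensional and 3-dimensional printed materials, \emph{Math. Mech. Complex Syst.} 5 (2017), 41--94.
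\bibitem{N89} G. Nguetseng, A general convergence result for a functional related to the theory of homogenization, \emph{SIAM J. Math. Anal.} 20 (1989), 608--623.
\bibitem{N90} G. Nguetseng, Asymptotic analysis for a stiff variational problem arising in mechanics, \emph{SIAM J. Math. Anal.} 21 (1990), 1394--1414.
\bibitem{OB} R. J. O'Connell, B. Budiansky, Viscoelastic properties of fluid-saturated cracked solids, \emph{J. Geophys. Res.} 82 (1977), 5719--5735.
\bibitem{OSY} O. A. Oleinik, A. S. Shamaev, G. A. Yosifian, \emph{Mathematical Problems in Elasticity and Homogenization}, North-Holland, 1992.
\bibitem{Ou} M. Y. Ou, On reconstruction of dynamic permeability and tortuosity from data at distinct frequencies, \emph{Inverse Problems} 30 (2014), 095002.
\bibitem{SSV} R. Schilling, R. Song, Z. Vondra\v cek, \emph{Bernstein Functions}, 2nd ed., De Gruyter, 2012.
\bibitem{Sh} Z. Shen, Darcy's law for porous media with multiple microstructures, arXiv:2211.16303 (2022).
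\bibitem{SZ} P. Sheng, M.-Y. Zhou, Dynamic permeability in porous media, \emph{Phys. Rev. Lett.} 61 (1988), 1591--1594.
\bibitem{T} L. Tartar, Estimations fines des coefficients homog\'en\'eis\'es, in \emph{Ennio De Giorgi Colloquium}, Pitman, 1985, 168--187.
\end{thebibliography}}

\end{document}
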